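\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{On Wahba's conjecture and the average coverage of smoothing spline intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To explain why her Bayesian confidence intervals work, Wahba (1983) conjectured that
the risk of the optimally tuned smoothing spline, divided by its average posterior
variance, converges to a constant close to one. Nychka (1990) treated very smooth
regression functions. We settle the conjecture on the whole Sobolev space $W^m$. The
ratio converges if and only if a certain ratio of truncated spectral moments of the
regression function converges, and the limit then lies in the conjectured interval.
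For a generic function in $W^m$ the conjecture is false: the ratio is unbounded, and the
fraction of design points covered by the cross-validated intervals tends to zero along
a subsequence. We derive an asymptotic formula for this fraction. For cubic splines
and a uniform design, it shows that the $95\%$ intervals attain their level, without
inflation, whenever the conjecture holds. Finally, no statistic estimates the optimal
risk with vanishing relative error at every function in $W^m$, but an explicit one
achieves any prescribed relative error.
\end{abstract}

{\let\thefootnote\relax\footnotetext{\textit{MSC2020 subject classification:}
primary 62G15, 62G08; secondary 62G20.}}

\section{Introduction}

Let the data be
\begin{equation}
\label{model}
Y_i=f(x_i)+\sigma\xi_i,\qquad i=1,\ldots,n,
\end{equation}
with known design points $x_i\in[0,1]$, independent $N(0,1)$ errors $\xi_i$ and an
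unknown $\sigma>0$. For a fixed integer $m\ge1$, the unknown $f$ belongs to the Sobolev
space $W^m$ of functions on $[0,1]$ with a square integrable $m$th derivative. We
identify a function with its values at the design points when convenient, and write
$\langle g,h\rangle_n=n^{-1}\sum_ig(x_i)h(x_i)$, $\|g\|_n^2=\langle g,g\rangle_n$.

The \emph{smoothing spline} $\hat f_\lambda$ minimizes
$\|Y-g\|_n^2+\lambda\int_0^1(g^{(m)})^2$ over $g\in W^m$. At the design points it equals
$A_\lambda Y$ for a symmetric matrix $A_\lambda=(a_{ij}(\lambda))$, and its risk is
\[
R_n(\lambda)=\mathrm{E}_f\|\hat f_\lambda-f\|_n^2
=\|(I-A_\lambda)f\|_n^2+\sigma^2n^{-1}\tr A_\lambda^2 .
\]
We call $R_n^o=R_n^o(f)=\inf_{\lambda>0}R_n(\lambda)$ the \emph{oracle risk}, and denote a
minimizer by $\lambda_n^o$.

The spline is also a posterior mean, for a prior built from integrated Brownian motion,
and the posterior variance of $f(x_i)$ is $\sigma^2a_{ii}(\lambda)$. This led Wahba
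\cite{Wahba83} to the intervals
$\hat f_{\hat\lambda}(x_i)\pm z\hat\sigma a_{ii}^{1/2}(\hat\lambda)$. Here $z$ is a normal
quantile, $\hat\lambda$ is chosen by generalized cross-validation (GCV) \cite{CW79}, and
$\hat\sigma^2$ is the residual variance. These intervals are judged by their \emph{average
coverage}, also called coverage across the function:
\begin{equation}
\label{acp}
\mathcal{C}_n=\frac1n\sum_{i=1}^n
1\big\{|\hat f_{\hat\lambda}(x_i)-f(x_i)|\le z\hat\sigma a_{ii}^{1/2}(\hat\lambda)\big\}.
\end{equation}
In simulations $\mathcal{C}_n$ is near the nominal level, although $f$ is fixed and not
drawn from the prior. The intervals are now a standard tool for splines and additive
models; see \cite{Nychka88,Wahba90,MW12}. This raises the question:
\begin{center}
\emph{For which functions does the posterior variance measure the actual error?}
\end{center}

Wahba's conjecture answers it in terms of the ratio
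\[
\alpha_n=\frac{R_n^o}{\sigma^2n^{-1}\tr A_{\lambda_n^o}}
\]
of the oracle risk to the average posterior variance. It asserts that, for $f\in W^m$,
\begin{equation}
\label{conj}
\alpha_n\to\alpha\quad\text{for some}\quad
\alpha\in\Big[\kappa\Big(1+\frac1{4m}\Big),\,1\Big],
\qquad\text{where }\ \kappa=1-\frac1{2m};
\end{equation}
see \cite{Wahba83}, \cite[Chapter 5]{Wahba90} and \cite{Nychka90}. For cubic splines
($m=2$) the interval is $[27/32,1]$. If $f$ belongs to the space $\mathcal{P}$ of polynomials
of degree less than $m$, then $\lambda_n^o=\infty$ and $\alpha_n=1$. We exclude this
trivial case.

Nychka \cite{Nychka90} proved a version of \eqref{conj} with the cross-validated parameter
for functions whose squared bias is of order $\lambda^2$. Essentially, these have $2m$
derivatives and satisfy the natural boundary conditions. In \cite{Nychka88} he linked
\eqref{conj} to average coverage through a normal approximation, which he assessed
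numerically. To our knowledge, the conjecture has remained open on the rest of $W^m$.

Later work on adaptive credible sets suggests that difficulties should be expected.
Szab\'o, van der Vaart and van Zanten \cite{SVZ15,SVZ15b} used lacunary signals to make
likelihood-based credible balls fail in the white noise model. They also proved coverage
of inflated balls under a \emph{polished tail} condition \cite{SVZ15}. For projection-type
posteriors, Belitser \cite{Belitser17} weakened this condition to the \emph{excessive bias
restriction}, which bounds the squared bias by a multiple of the variance at the oracle.
The same quotient is the main object in our proofs. Closest to our setting, Sniekers and
van der Vaart \cite{SV15} showed that, for polished tail functions, risk-tuned credible
intervals cover most design points after multiplication by a sufficiently large constant.
These results do not identify the limit in \eqref{conj}, the functions for which it exists,
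or the coverage of the intervals as they are used, with no inflation.

In Section \ref{sec_general} we study a general trade-off between a squared bias and a
variance. We split the bias into a shrinkage part and a truncation part, and show that
their ratio $\tau(\lambda)$ governs the bias-to-variance ratio at all nearly optimal
smoothing parameters. The risk need not have a unique or well separated minimum.

In Section \ref{sec_splines} we apply this to splines of any order, with a general design
density. The main result, Theorem \ref{th_main}, states that \eqref{conj} holds exactly when
$\tau(\lambda)$ converges as $\lambda\to0$, and gives the limit. It also shows that the
conjecture fails on a residual subset of $W^m$, where even $\mathcal{C}_n$ tends to zero along
a subsequence. Theorem \ref{th_cov} gives an asymptotic formula for $\mathcal{C}_n$, and
Theorem \ref{th_risk} determines how far the conjecture can be repaired by using another
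statistic in place of the posterior variance. All limits are taken for a fixed $f$. The
longer proofs are in Section \ref{sec_proofs}.

\section{General analysis of the bias-variance trade-off}
\label{sec_general}

\subsection{Nearly optimal smoothing parameters}

Fix $0\le\gamma_1\le\gamma_2\le\ldots\to\infty$ and $\theta\in\ell_2$ with
$0<\sum_j\gamma_j\theta_j^2<\infty$. For $\lambda,t>0$ put
$N=N(\lambda)=\lambda^{-1/(2m)}$ and
\[
b(\lambda)=\sum_j\Big(\frac{\lambda\gamma_j}{1+\lambda\gamma_j}\Big)^2\theta_j^2,\qquad
r(t)=\inf_{\lambda>0}\big\{b(\lambda)+tN(\lambda)\big\}.
\]
Later $b$ will be the limiting squared bias, and $tN$ the limiting variance. We write
$a\sim a'$ if $a/a'\to1$, and $a\asymp a'$ if $a/a'$ is bounded away from $0$ and
$\infty$. The letters $c,C$ denote positive constants that may change from line to line.

The function $b$ is continuous and increasing, and $b(\lambda)/\lambda^2$ is nonincreasing.
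Hence $b(\lambda)\ge c\lambda^2$ for $\lambda\le1$. By dominated convergence,
$b(\lambda)=o(\lambda)$ as $\lambda\to0$. Therefore
\begin{equation}
\label{r_order}
ct^{4m/(4m+1)}\le r(t)=o\big(t^{2m/(2m+1)}\big)\qquad\text{as }t\to0.
\end{equation}
Since $r$ is positive, nondecreasing and concave, $t\sim t'$ implies $r(t)\sim r(t')$.

Let $t_n=t_1/n$ with $t_1>0$, and let $0<\varepsilon_n\to0$. Define
\[
\Lambda_n=\big\{\lambda>0:\ b(\lambda)+t_nN(\lambda)\le(1+\varepsilon_n)r(t_n)\big\}.
\]
By \eqref{r_order} and the lower bound on $b$, for large $n$ and uniformly in
$\lambda\in\Lambda_n$,
\begin{equation}
\label{N_range}
n^{1/(4m+2)}\le N(\lambda)\le\bar N_n:=(1+\varepsilon_n)r(t_n)/t_n=o\big(n^{1/(2m+1)}\big).
\end{equation}
We study the \emph{bias-to-variance ratio} and the \emph{variance share},
\[
q_n(\lambda)=\frac{b(\lambda)}{t_nN(\lambda)},\qquad v_n(\lambda)=\frac1{1+q_n(\lambda)} .
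\]
For $\lambda\in\Lambda_n$, $v=v_n(\lambda)$ and all $x,y>0$, we have
\begin{align}
\label{vary_t}
\frac{r(xt_n)}{r(t_n)}&\le(1+\varepsilon_n)\big(1+(x-1)v\big),\\
\label{vary_l}
\frac1{1+\varepsilon_n}&\le(1-v)\frac{b(y\lambda)}{b(\lambda)}+vy^{-1/(2m)}.
\end{align}
The first inequality follows by using $\lambda$ in the infimum that defines $r(xt_n)$, and the
second by using $y\lambda$ in the one that defines $r(t_n)$.

\subsection{Conditions}

Introduce the \emph{shrinkage bias}, the \emph{truncation bias} and their ratio:
\[
S(\lambda)=\sum_{\lambda\gamma_j\le1}(\lambda\gamma_j)^2\theta_j^2,\qquad
T(\lambda)=\sum_{\lambda\gamma_j>1}\theta_j^2,\qquad
\tau(\lambda)=\frac{T(\lambda)}{S(\lambda)}.
\]
The ratio is well defined for small $\lambda$. Checking term by term, we see that $D=S+T$
satisfies
\begin{equation}
\label{D}
\tfrac14D(\lambda)\le b(\lambda)\le D(\lambda),\qquad
D(\lambda)=2\int_0^\lambda S(u)\frac{du}u .
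\end{equation}
In particular, $d\log D/d\log\lambda=2/(1+\tau)$ almost everywhere near zero. We use two
conditions.
\begin{itemize}
\item[(B1)] As $\lambda\to0$, $\tau(\lambda)$ converges to a finite limit $\tau_0$.
\item[(B2)] As $\lambda\to0$, $\tau(\lambda)$ stays bounded.
\end{itemize}
For the measure $\sum_j\theta_j^2\delta_{\gamma_j}$, the quantity $\tau$ compares the tail with the
truncated second moment, as in Feller's treatment of domains of attraction
\cite[Sections VIII.9 and XVII.5]{Feller71}.

\subsection{Behaviour of the bias-to-variance ratio}

The first proposition needs neither condition.

\begin{proposition}
\label{prop1}
We have $\liminf_n\inf_{\Lambda_n}q_n\ge\frac1{4m}$ and
$\liminf_n\sup_{\Lambda_n}q_n\le\frac1{2m}$.
\end{proposition}

\begin{proof}
Let $v$ be a limit point of $v_n(\lambda_n)$ with $\lambda_n\in\Lambda_n$. For $y>1$ we have
$b(y\lambda)\le y^2b(\lambda)$, so \eqref{vary_l} gives $(1-v)y^2+vy^{-1/(2m)}\ge1$. Letting
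$y\downarrow1$ yields $2(1-v)\ge v/(2m)$, which is the first claim.

Put $\beta=2m/(2m+1)$ and let $s_k$ minimize $r(t)t^{-\beta}$ over $[1/k,1]$. By
\eqref{r_order}, $s_k\to0$, and $r(xs_k)\ge x^\beta r(s_k)$ for $1\le x\le1/s_k$. Choose $n_k$
with $t_{n_k}\sim s_k$. By \eqref{vary_t}, every limit point $v$ along $(n_k)$ satisfies
$1+(x-1)v\ge x^\beta$ for all $x>1$. Hence $v\ge\beta$, which is the second claim.
\end{proof}

A positive function $g$ is \emph{regularly varying} with index $\rho$, at zero or at infinity,
if $g(yu)/g(u)\to y^\rho$ there for every $y>0$. We need two theorems of Karamata; see
\cite[Theorems 1.7.4 and 1.5.11]{BGT87}.
\begin{itemize}
\item[(K1)] Let $U$ be nondecreasing with $U(0-)=0$, and let $0<\rho\le2$. The Stieltjes
transform $x\mapsto\int(x+y)^{-2}dU(y)$, assumed finite, is regularly varying at infinity
with index $-\rho$ if and only if $U$ is so with index $2-\rho$.
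\item[(K2)] If $g$ is regularly varying at zero with index $\rho>0$, then
$\int_0^\lambda g(u)u^{-1}du\sim g(\lambda)/\rho$ as $\lambda\to0$.
\end{itemize}

\begin{proposition}
\label{prop2}
Under {\rm(B1)}, $\tau_0\le1$ and $q_n\to(1+\tau_0)/(4m)$ uniformly on $\Lambda_n$. Conversely,
if $q_n(\lambda_n)$ has a finite limit for one sequence $\lambda_n\in\Lambda_n$, then {\rm(B1)}
holds.
\end{proposition}

\begin{proof}
We first show that (B1) is equivalent to regular variation of $b$ at zero, with index
$\rho=2/(1+\tau_0)$. Since $c\lambda^2\le b(\lambda)=o(\lambda)$, such an index must lie in $[1,2]$,
so this will also give $\tau_0\le1$. With $U(y)=\sum_{\gamma_j\le y}\gamma_j^2\theta_j^2$ we have
$b(1/x)=\int(x+y)^{-2}dU(y)$ and $S(\lambda)=\lambda^2U(1/\lambda)$. By (K1), $b$ is regularly
varying with index $\rho\in(0,2]$ if and only if $S$ is. In that case (K2) and \eqref{D} give
$1+\tau=D/S\to2/\rho$. Conversely, (B1) gives $d\log D/d\log\lambda\to2/(1+\tau_0)$, so $D$ and
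$S=D/(1+\tau)$ are regularly varying with this index.

Assume (B1). By \eqref{vary_l}, every limit point $v$ of the variance shares satisfies
$(1-v)y^\rho+vy^{-1/(2m)}\ge1$ for all $y>0$. The derivative at $y=1$ must vanish, so
$(1-v)/v=1/(2m\rho)=(1+\tau_0)/(4m)$.

Now assume that $q_n(\lambda_n)$ has a finite limit. By Proposition \ref{prop1},
$v_n(\lambda_n)\to\beta\in(0,1)$. Since $t_{n+1}\sim t_n$, \eqref{vary_t} gives
$\limsup_{t\to0}r(xt)/r(t)\le1+(x-1)\beta$ for all $x>0$. Applying this $k$ times with
$x^{1/k}$ in place of $x$, we get
\[
\limsup_{t\to0}\frac{r(xt)}{r(t)}\le\big(1+(x^{1/k}-1)\beta\big)^k\to x^\beta
\qquad\text{as }k\to\infty .
\]
The same holds for $1/x$, so $r$ is regularly varying with index $\beta$.

For small $t$ the infimum $r(t)$ is attained at some $\lambda(t)$. Inequality \eqref{vary_t}
holds for $\lambda(t)$, with $t$ in place of $t_n$ and $\varepsilon_n=0$. Each limit point $v$ of its
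variance share thus satisfies $x^\beta\le1+(x-1)v$ for all $x>0$, which forces $v=\beta$.
Therefore
\[
\lambda(t)\sim h(t):=\Big(\frac t{\beta r(t)}\Big)^{2m},\qquad b(\lambda(t))\sim(1-\beta)r(t).
\]
The function $h$ is continuous and regularly varying with index $\nu=2m(1-\beta)>0$. If
$0<x_1<y^{1/\nu}<x_2$, then $\lambda(x_1t)<yh(t)<\lambda(x_2t)$ for small $t$. As $b$ is monotone,
$b(yh(t))\sim y^{\beta/\nu}(1-\beta)r(t)$ for every $y>0$. Hence $b$ is regularly varying, and
(B1) follows.
\end{proof}

We say that $b$ has \emph{plateaus} $[\mu_k,\mu_k']$ if $\mu_k'/\mu_k\to\infty$ and
$b(\mu_k')\sim b(\mu_k)\to0$.

\begin{proposition}
\label{prop3}
Under {\rm(B2)}, $\limsup_n\sup_{\Lambda_n}q_n<\infty$. If {\rm(B2)} fails, then $b$ has
plateaus. If $b$ has plateaus $[\mu_k,\mu_k']$, then there are $n_k\to\infty$ such that, for large
$k$ and uniformly in $\lambda\in\Lambda_{n_k}$,
\begin{equation}
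\label{plateau}
\lambda>\mu_k,\qquad b(\lambda)\sim b(\mu_k),\qquad q_{n_k}(\lambda)\to\infty .
\end{equation}
\end{proposition}

\begin{proof}
If $\tau\le C$ near zero, then $D(y\lambda)\le y^{2/(1+C)}D(\lambda)$ for $y<1$ and small $\lambda$.
By \eqref{D}, $b(y\lambda)\le b(\lambda)/2$ for some fixed $y$. Then \eqref{vary_l} bounds $v_n$
away from zero.

If (B2) fails, take $\nu_k\to0$ with $\tau(\nu_k)\to\infty$, and $y_k\to\infty$ with
$y_k^4/\tau(\nu_k)\to0$. For $y\ge1$,
\[
\Big(\frac y{1+y}\Big)^2T(\nu_k)\le b(y\nu_k)\le T(\nu_k)+y^2S(\nu_k).
\]
Hence $b(y_k\nu_k)\sim b(y_k^2\nu_k)\sim T(\nu_k)\to0$, and $[y_k\nu_k,y_k^2\nu_k]$ are plateaus.

Given plateaus, choose $n_k$ with $t_{n_k}\sim2b(\mu_k)/N(\mu_k)$. Then
\[
r(t_{n_k})\le b(\mu_k')+t_{n_k}N(\mu_k')\sim b(\mu_k).
\]
For $\lambda\le\mu_k$ the variance term alone is at least $(2-o(1))b(\mu_k)$, so
$\lambda\notin\Lambda_{n_k}$. Thus every $\lambda\in\Lambda_{n_k}$ exceeds $\mu_k$ and satisfies
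$b(\mu_k)\le b(\lambda)\le b(\lambda)+t_{n_k}N(\lambda)\le(1+o(1))b(\mu_k)$. This gives
\eqref{plateau}.
\end{proof}

\section{Smoothing splines}
\label{sec_splines}

\subsection{The model}

We return to \eqref{model}. The design points are distinct and may depend on $n$. We assume
that their empirical distribution function $F_n$ satisfies
\begin{equation}
\label{design}
\sup_x|F_n(x)-F(x)|=O(1/n),
\end{equation}
where $F$ has a positive Lipschitz density $p$ on $[0,1]$. Equispaced points correspond to
$p\equiv1$. From now on constants may depend on $m$, $\sigma$, $z$, $f$ and the design sequence.

Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L_2(F)$. Since $W^m$ is compactly embedded
in $L_2(F)$, there is an orthonormal basis $u_1,u_2,\ldots\in W^m$ of $L_2(F)$ with
\[
\int_0^1u_j^{(m)}g^{(m)}=\gamma_j\langle u_j,g\rangle\quad\text{for all }g\in W^m,
\qquad0\le\gamma_j\uparrow\infty .
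\]
Finite combinations of the $u_j$ are dense in $W^m$. We apply Section \ref{sec_general} with
$\theta_j=\langle f,u_j\rangle$. This is allowed, because
$\sum_j\gamma_j\theta_j^2=\int(f^{(m)})^2\in(0,\infty)$ for $f\in W^m\setminus\mathcal{P}$. The
limiting bias function is
\[
e_\lambda=e_\lambda[f]=\sum_j\frac{\lambda\gamma_j}{1+\lambda\gamma_j}\theta_ju_j,
\qquad\|e_\lambda\|^2=b(\lambda).
\]
We call $f\in W^m\setminus\mathcal{P}$ \emph{very smooth} if $\sum_j\gamma_j^2\theta_j^2<\infty$.
Integration by parts shows that this holds if $f\in W^{2m}$ and
$f^{(m)},\ldots,f^{(2m-1)}$ vanish at $0$ and $1$. A very smooth $f$ has
$b(\lambda)\asymp\lambda^2$ and satisfies (B1) with $\tau_0=0$.

Put $\ell_\lambda=n^{-1}\tr A_\lambda$. We take $\hat\lambda$ to be a measurable minimizer of the
GCV criterion $G$ over $(n^{-1}\log n)^{2m}\le\lambda\le\infty$, where
\[
G(\lambda)=\frac{\|(I-A_\lambda)Y\|_n^2}{(1-\ell_\lambda)^2},\qquad\text{and we set}\quad
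\hat\sigma^2=\frac{\|(I-A_{\hat\lambda})Y\|_n^2}{1-\ell_{\hat\lambda}} .
\]
The restriction on $\lambda$ allows of the order of $n/\log n$ degrees of freedom.

\subsection{Reduction to the general trade-off}

Define
\[
k_0=\frac1{2\pi}\int_{\mathbb{R}}\frac{du}{1+u^{2m}},\qquad
k_1=k_0\int_0^1p^{1/(2m)},\qquad t_n=\frac{\kappa k_1\sigma^2}n .
\]

\begin{proposition}
\label{prop4}
Let $f\in W^m\setminus\mathcal{P}$. The sequence $\varepsilon_n\to0$ can be chosen so that
$\lambda_n^o\in\Lambda_n$ for large $n$ and $\mathrm{P}_f(\hat\lambda\in\Lambda_n)\to1$. Uniformly in
$\lambda\in\Lambda_n$,
\[
R_n(\lambda)\sim R_n^o\sim r(t_n),\qquad\sigma^2\ell_\lambda\sim t_nN(\lambda)/\kappa .
\]
Moreover, $\hat\sigma^2=\sigma^2+O_P(n^{-1/2})$ and
$\|\hat f_{\hat\lambda}-f\|_n^2=R_n^o(1+o_P(1))$.
\end{proposition}

The ideas behind this reduction are classical: comparison with a continuous problem
\cite{Cox84}, the equivalent kernel \cite{Silverman84}, and the optimality of GCV
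\cite{Li86}. We give a proof in Section \ref{sec_proofs}, since we need exact asymptotic
equivalence for every $f$. From now on $\varepsilon_n$ is as in Proposition \ref{prop4}.

\subsection{Average coverage: formula and lower bound}

For $Z\sim N(0,1)$ and $u\ge0$, let
\[
\Pi(u)=\mathrm{P}\big(|Z+\sqrt u|\le z/\sqrt\kappa\big),\qquad
w(x)=p(x)^\kappa\int_0^1p^{1/(2m)} .
\]
For the uniform design, $w\equiv1$.

\begin{theorem}[Average coverage]
\label{th_cov}
For every $f\in W^m\setminus\mathcal{P}$ and $z>0$,
\[
\mathcal{C}_n=\int_0^1\Pi\Big(\frac{w(x)\,e_{\hat\lambda}^2(x)}{t_nN(\hat\lambda)}\Big)\,dF(x)+o_P(1).
\]
\end{theorem}

The proof is in Section \ref{sec_proofs}. Let $\underline\Pi$ be the greatest convex minorant of
$\Pi$ on $[0,\infty)$. Bounding average coverage by such an envelope is a device of Armstrong,
Koles\'ar and Plagborg-M{\o}ller \cite{AKP22}. Since $\Pi$ is positive and decreases to zero,
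$\underline\Pi$ is nonincreasing and $\underline\Pi(u)\ge\Pi(2u)/2>0$.

\begin{corollary}
\label{cor_cov}
For every $f\in W^m\setminus\mathcal{P}$,
\begin{equation}
\label{cov_bound}
\mathcal{C}_n\ge\underline\Pi\big(q_n(\hat\lambda)\max w\big)-o_P(1).
\end{equation}
In particular, let $m=2$, $p\equiv1$ and $z=1.96$. Under {\rm(B1)},
$\mathrm{P}_f(\mathcal{C}_n>0.95)\to1$. Without {\rm(B1)}, this still holds along a subsequence.
\end{corollary}

\begin{proof}
Relation \eqref{cov_bound} follows from Theorem \ref{th_cov} and Jensen's inequality. By
Propositions \ref{prop1} and \ref{prop2}, in both of the remaining cases
$q_n(\hat\lambda)\le1/4+o_P(1)$. So it is enough to show that $\Pi(u)\ge0.976-0.101u$ for all
$u\ge0$.

Put $\zeta=z/\sqrt\kappa=2.2632\ldots$, and let $\varphi$ be the standard normal density. We have
$\Pi(0)>0.976$ and, for $y>0$,
\[
-\Pi'(y^2)=\frac{\varphi(\zeta-y)-\varphi(\zeta+y)}{2y}
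=\varphi(\zeta)e^{-y^2/2}\,\frac{\sinh(\zeta y)}y .
\]
For $y\le0.61$ this is at most $\varphi(\zeta)\sinh(0.61\zeta)/0.61<0.095$. For $y\ge0.61$ it is at
most $\varphi(\zeta-y)/(2y)$. The logarithmic derivative $\zeta-y-1/y$ of this function is positive
exactly between $0.60\ldots$ and $1.66\ldots$. Its maximum over $y\ge0.61$ is thus attained at
the latter point, where its value is below $0.101$.
\end{proof}

\subsection{The main result: resolution of Wahba's conjecture}

Recall that a set is \emph{residual} if it contains a countable intersection of dense open sets.

\begin{theorem}[Wahba's conjecture]
\label{th_main}
Assume \eqref{design}. In {\rm(i)--(iii)}, let $f\in W^m\setminus\mathcal{P}$.
\begin{itemize}
\item[\rm(i)] We always have
$\kappa(1+\frac1{4m})\le\liminf_n\alpha_n\le\kappa(1+\frac1{2m})<1$.
\item[\rm(ii)] The conjecture \eqref{conj} holds for $f$ if and only if {\rm(B1)} holds. In that
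case $\tau_0\in[0,1]$ and
\[
\alpha_n\to\kappa\Big(1+\frac{1+\tau_0}{4m}\Big).
\]
\item[\rm(iii)] The sequence $\alpha_n$ is bounded if and only if {\rm(B2)} holds.
\item[\rm(iv)] Fix any $z>0$. The set of $f$ for which
\begin{equation}
\label{failure}
\limsup_n\alpha_n=\infty\qquad\text{and}\qquad\liminf_n\mathrm{E}_f\,\mathcal{C}_n=0
\end{equation}
is residual in $W^m$. For every $s\in[m,2m)$, it contains a function of H\"older class $C^s$
whose derivatives of order at most $s$ vanish at $0$ and $1$.
\end{itemize}
\end{theorem}

By Proposition \ref{prop4}, $\alpha_n\sim\kappa(1+q_n(\lambda_n^o))$ and $\lambda_n^o\in\Lambda_n$.
Parts (i), (ii) and (iii) therefore follow from Propositions \ref{prop1}, \ref{prop2} and
\ref{prop3}, respectively. Part (iv) is proved in Section \ref{sec_proofs}. The range $s<2m$
there cannot be extended, since very smooth functions satisfy (B1). As $z$ is arbitrary in (iv),
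widening the intervals by a constant factor does not prevent the failure.

\subsection{Estimating the oracle risk on all of $W^m$}

Nychka \cite{Nychka90} obtained a consistent estimate of the risk of very smooth functions.
By Theorem \ref{th_main}, no multiple of the average posterior variance plays this role on all
of $W^m$. To see what can be done instead, fix $K>0$ and smooth the residuals a second time,
with parameter $K\hat\lambda^2$. With $A=A_{\hat\lambda}$ and $A_*=A_{K\hat\lambda^2}$, put
\[
\hat R_K=\|A_*(I-A)Y\|_n^2-\frac{\hat\sigma^2}n\tr\big(A_*^2(I-A)^2\big)
+\frac{\hat\sigma^2}n\tr A^2 .
\]

\begin{theorem}[Estimation of the oracle risk]
\label{th_risk}
Assume \eqref{design}.
\begin{itemize}
\item[\rm(i)] For every $f\in W^m\setminus\mathcal{P}$ and all $\delta,K>0$,
\[
\limsup_n\mathrm{P}_f\Big(\Big|\frac{\hat R_K}{R_n^o}-1\Big|>\delta\Big)
\le\frac2{\kappa k_1\delta^2K^{1/(2m)}} .
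\]
\item[\rm(ii)] Even if $\sigma$ is known, no sequence of statistics $\tilde R_n$ satisfies
$\tilde R_n/R_n^o(f)\to1$ in $\mathrm{P}_f$-probability for every $f\in W^m\setminus\mathcal{P}$.
\end{itemize}
\end{theorem}

The bound in (i) does not depend on $f$. Thus any prescribed relative error and error
probability can be achieved by choosing $K$, and by (ii) they cannot both be made to vanish.

Part (i) also gives intervals of oracle length that need neither (B1) nor (B2). Let
$\eta,\delta\in(0,1)$. By Proposition \ref{prop4} and Markov's inequality, on the event
$\hat R_K\ge(1-\delta)R_n^o$ the intervals $\hat f_{\hat\lambda}(x_i)\pm(\hat R_K/\eta)^{1/2}$ miss
$f(x_i)$ at a fraction at most $\eta/(1-\delta)+o_P(1)$ of the design points.

The use of a quadratic risk estimate over a smoothness range $[m,2m]$ follows Robins and van
der Vaart \cite{RV06}; see also \cite{CLM14,SVZ15b}. What the choice $K\hat\lambda^2$ adds is a small
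error relative to the oracle risk of the given function.

\subsection{Concluding remarks}

\paragraph{Possible limits}
By Weyl's law, $\gamma_j\sim cj^{2m}$. For $s\in[m,2m]$, the coefficients
$\theta_j^2=j^{-1-2s}(\log(j+1))^{-2}$ satisfy (B1) with $\tau_0=2m/s-1$, so that
$\alpha_n\to\kappa(1+\frac1{2s})$. Hence every value allowed by Theorem \ref{th_main}(ii) occurs.
For cubic splines and $f\notin\mathcal{P}$, the set of limits is exactly $[27/32,15/16]$.

\paragraph{Connection with polished tails}
In terms of $T$, the polished tail condition of \cite{SVZ15} says that
$T(\rho\lambda)\le L\big(T(\rho\lambda)-T(\lambda)\big)$ for some $L,\rho>1$ and all small $\lambda$. The
right side is at most $L\rho^2S(\lambda)$, so (B2) follows. The converse is false: a very smooth
function with lacunary coefficients satisfies (B1) and has no polished tail. The sufficiency of
(B2) in Theorem \ref{th_main}(iii) is close to the use of the ``good bias condition'' in
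\cite{SV15}.

\paragraph{Sharpness of the coverage bound and the role of the design}
Let $f$ be very smooth and put $g=\sum_j\gamma_j\theta_ju_j$. Then $e_\lambda/\lambda\to g$ in $L_2(F)$, so
Theorem \ref{th_cov} and Proposition \ref{prop2} give
\[
\mathcal{C}_n\to\int_0^1\Pi\Big(\frac{w\,g^2}{4m\|g\|^2}\Big)\,dF\qquad\text{in probability.}
\]
Any nonzero $g$ orthogonal to $\mathcal{P}$ can occur, and by rapid changes of sign $|g|$ can
approximate any nonnegative element of $L_2(F)$. For $p\equiv1$, the infimum of the limiting
coverage over very smooth functions is therefore exactly $\underline\Pi(\frac1{4m})$. For cubic
splines and $z=1.96$ it exceeds $0.963$.

No positive bound holds over all designs. Let $p\ge\epsilon/2$ put mass $1-\epsilon$ on an interval
$J$, with $p\ge1/(2|J|)$ on $J$. Then $\min_Jw\to\infty$ as $|J|\to0$. Taking $J$ short and $|g|$
nearly constant makes the limiting coverage smaller than $2\epsilon$, although \eqref{conj} holds.

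\section{Proofs of Proposition \ref{prop4} and Theorems \ref{th_cov}--\ref{th_risk}}
\label{sec_proofs}

We use the Demmler--Reinsch basis \cite{DR75}. For $n\ge m$ there are natural splines
$u_{n1},\ldots,u_{nn}\in W^m$ and numbers $0\le\gamma_{n1}\le\ldots\le\gamma_{nn}$ with
\[
\langle u_{nj},u_{nl}\rangle_n=\delta_{jl},\qquad
\int_0^1u_{nj}^{(m)}u_{nl}^{(m)}=\gamma_{nj}\delta_{jl},\qquad
A_\lambda u_{nj}=\frac{u_{nj}}{1+\lambda\gamma_{nj}} .
\]
Thus the matrices $A_\lambda$ commute, $0\le A_\lambda\le I$, and
$\|A_\lambda-A_\mu\|_{\rm op}\le|\log(\lambda/\mu)|$. Put
\[
d_\lambda=(I-A_\lambda)f,\qquad B_n(\lambda)=\|d_\lambda\|_n^2,\qquad
V_n(\lambda)=\sigma^2n^{-1}\tr A_\lambda^2 .
\]
The function $B_n$ is nondecreasing and $V_n$ is nonincreasing. Let
$\mathcal{L}_n=\{\lambda:1\le N(\lambda)\le n/\log n\}$. By \eqref{N_range}, $\Lambda_n\subset\mathcal{L}_n$
for large $n$.

\subsection{Proof of Proposition \ref{prop4}}

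In Steps 1--3, $\lambda$ is an arbitrary sequence with $N\ge1$ and $N=o(n)$. Bounds proved for all
such sequences hold uniformly on $\mathcal{L}_n$.

\paragraph{Step 1: two quadratic forms}
Let $Q(g,h)=\langle g,h\rangle+\lambda\int g^{(m)}h^{(m)}$ and $Q(g)=Q(g,g)$. Define $Q_n$ in the same
way, with $\langle\cdot,\cdot\rangle_n$. The Sobolev interpolation inequality
$\|g'\|\le C(N\|g\|+N^{1-m}\|g^{(m)}\|)$ and the bound
$\|g\|_\infty^2\le C(\|g\|^2+\|g\|\|g'\|)$ give
\begin{equation}
\label{interp}
\|g'\|\le CNQ(g)^{1/2},\qquad\|g\|_\infty^2\le CNQ(g).
\end{equation}
By \eqref{design} and integration by parts, every absolutely continuous $H$ satisfies
\begin{equation}
\label{quad}
\Big|\int H\,d(F_n-F)\Big|\le\frac Cn\int_0^1|H'| .
\end{equation}
Taking $H=gh$, we obtain
\begin{equation}
\label{forms}
|Q_n(g,h)-Q(g,h)|\le C\frac Nn\,Q(g)^{1/2}Q(h)^{1/2}.
\end{equation}

\paragraph{Step 2: the variances}
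\begin{lemma}
\label{lem_var}
Uniformly in $i$, $a_{ii}(\lambda)\asymp N/n$. If also $N\to\infty$, then for each $\delta>0$,
uniformly in $x_i\in[\delta,1-\delta]$,
\[
a_{ii}(\lambda)\sim k_0\,p(x_i)^{-\kappa}N/n,\qquad(A_\lambda^2)_{ii}\sim\kappa\,a_{ii}(\lambda).
\]
In that case $\tr A_\lambda\sim k_1N$ and $\tr A_\lambda^2\sim\kappa k_1N$.
\end{lemma}

\begin{proof}
The spline solves $Q_n(\hat f_\lambda,h)=\langle Y,h\rangle_n$ for all $h\in W^m$. Hence, by
\eqref{forms},
\[
na_{ii}=\sup_g\frac{g(x_i)^2}{Q_n(g)}\sim\sup_g\frac{g(x_i)^2}{Q(g)}
=N\sup_H\frac{H(0)^2}{\int\big(p(x_i+u/N)H(u)^2+H^{(m)}(u)^2\big)du},
\]
where $H(u)=g(x_i+u/N)$ and the integral is over $[-Nx_i,N(1-x_i)]$. The upper bound
$a_{ii}\le CN/n$ follows from \eqref{interp}, and the lower bound from using a fixed bump
function $H$.

Let $N\to\infty$ and $x_i\to x\in(0,1)$. We claim that the last supremum converges to
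\[
\sup_{H\in W^m(\mathbb{R})}\frac{H(0)^2}{\int_{\mathbb{R}}\big(p(x)H^2+(H^{(m)})^2\big)}
=\frac1{2\pi}\int_{\mathbb{R}}\frac{du}{p(x)+u^{2m}}=k_0\,p(x)^{-\kappa}.
\]
Compactly supported $H$ give the lower limit. For the upper limit, take maximizers with
denominator one. Along a subsequence they converge weakly in $W^m$ of every bounded
interval, and hence at $0$. By lower semicontinuity, the limit has denominator at most one.
This proves the claim and the formula for $a_{ii}$.

It follows that $a_{ii}(y\lambda)/a_{ii}(\lambda)\to y^{-1/(2m)}$ for each $y>0$. The left side is convex
in $y$, so its derivative at $y=1$ tends to $-1/(2m)$. Now use the identity
$A_\lambda^2=A_\lambda+\lambda\,\partial_\lambda A_\lambda$. Finally, the points outside $[\delta,1-\delta]$
contribute $O(\delta N)$ to either trace, and $\delta$ is arbitrary.
\end{proof}

\paragraph{Step 3: the bias}
\begin{lemma}
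\label{lem_bias}
We have $\|e_\lambda'\|\le C$, $\|d_\lambda-e_\lambda\|_n\le C/n$ and
$|B_n^{1/2}(\lambda)-b^{1/2}(\lambda)|\le C/n$.
\end{lemma}

\begin{proof}
We have $Q(e_\lambda)=\sum_j(\lambda\gamma_j)^2\theta_j^2/(1+\lambda\gamma_j)\le C\lambda$. Hence
$NQ(e_\lambda)^{1/2}\le CN^{1-m}\le C$, and \eqref{interp} gives the first bound.

The function $f_\lambda=f-e_\lambda$ solves $Q(f_\lambda,h)=\langle f,h\rangle$ for all $h\in W^m$. Let
$f_{n\lambda}$ be the spline fitted to the noiseless data, so that
$Q_n(f_{n\lambda},h)=\langle f,h\rangle_n$. Then
\[
Q_n(f_{n\lambda}-f_\lambda,h)=\int e_\lambda h\,d(F_n-F)=Q_n(e_\lambda,h)-Q(e_\lambda,h).
\]
Taking $h=f_{n\lambda}-f_\lambda$ and using \eqref{forms}, we get $Q_n(h)^{1/2}\le C/n$. This gives the
second bound. By \eqref{quad}, $|\|e_\lambda\|_n^2-\|e_\lambda\|^2|\le Cn^{-1}\|e_\lambda\|$, so
$|\|e_\lambda\|_n-\|e_\lambda\||\le C/n$. The third bound follows.
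\end{proof}

\paragraph{Step 4: the oracle}
Since $t_nN\ge c/n$, Lemma \ref{lem_bias} gives $B_n=b+o(b+t_nN)$. By Lemma \ref{lem_var},
$V_n\sim t_nN$ if $N\to\infty$. If $N$ is bounded, both $V_n$ and $t_nN$ are $O(1/n)=o(b)$.
Therefore
\begin{equation}
\label{risk_equiv}
R_n(\lambda)\sim b(\lambda)+t_nN(\lambda)\qquad\text{uniformly on }\mathcal{L}_n .
\end{equation}
By monotonicity, $R_n\ge B_n(1)\ge c$ above $\mathcal{L}_n$, and $R_n\ge V_n\ge c/\log n$ below
$\mathcal{L}_n$. Both bounds are of larger order than $r(t_n)$. Hence $\lambda_n^o\in\mathcal{L}_n$ exists
for large $n$, and $R_n^o\sim r(t_n)$. The non-random assertions of the proposition follow, provided
that $\varepsilon_n\to0$ slowly enough.

\paragraph{Step 5: the noise terms}
\begin{lemma}
\label{lem_noise}
Let $H_\lambda$ be non-random symmetric matrices that commute with $A_\lambda$ and satisfy
$\|H_\lambda\|_{\rm op}\le C$ and $\|H_\lambda-H_\mu\|_{\rm op}\le C|\log(\lambda/\mu)|$. Then, in
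probability,
\[
\sup_{\lambda\in\mathcal{L}_n}\frac{|\langle H_\lambda d_\lambda,\xi\rangle_n|
+|\langle H_\lambda A_\lambda\xi,\xi\rangle_n-n^{-1}\tr(H_\lambda A_\lambda)|}{R_n(\lambda)}\to0 .
\]
\end{lemma}

\begin{proof}
Fix $\lambda$ and $\delta\in(0,1)$. The linear form is centered normal with variance at most
$CR_n/n$. The matrix $H_\lambda A_\lambda$ has bounded operator norm and squared Frobenius norm at
most $CnR_n$. By the Gaussian tail bound and Bernstein's inequality for weighted sums of
$\chi_1^2$ variables, each term exceeds $\delta R_n$ with probability at most
$2\exp(-c\delta^2nR_n)$. By \eqref{r_order} and \eqref{risk_equiv}, $nR_n\ge cn^{1/(4m+1)}$.

Take a union bound over a grid of mesh $n^{-2}$ in $\log\lambda$, which has $O(n^2\log n)$ points.
Between neighbouring points, the numerator and the denominator change by at most
$Cn^{-2}(1+\|\xi\|_n^2)$. This is negligible compared with $R_n\ge c/n$.
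\end{proof}

\paragraph{Step 6: cross-validation}
Put $s^2=\sigma^2\|\xi\|_n^2=\sigma^2+O_P(n^{-1/2})$. Expanding the square and applying Lemma
\ref{lem_noise}, we obtain, uniformly on $\mathcal{L}_n$,
\begin{equation}
\label{rss}
\|(I-A_\lambda)Y\|_n^2=s^2+R_n(\lambda)-2\sigma^2\ell_\lambda+o_P(R_n(\lambda)).
\end{equation}
By Lemma \ref{lem_var} and \eqref{risk_equiv}, $\ell_\lambda\le C/\log n$ and $\ell_\lambda\le CR_n(\lambda)$
on $\mathcal{L}_n$. Hence, uniformly there,
\[
G(\lambda)-s^2=\frac{R_n+2\ell_\lambda(s^2-\sigma^2)-s^2\ell_\lambda^2+o_P(R_n)}{(1-\ell_\lambda)^2}
=R_n(\lambda)(1+o_P(1)).
\]
For $\lambda>1$ we have $G(\lambda)\ge\|(I-A_1)Y\|_n^2=s^2+b(1)+o_P(1)$. Thus
$\hat\lambda\in\mathcal{L}_n$ with probability tending to one, and $R_n(\hat\lambda)/R_n^o\to1$ in
probability. By \eqref{risk_equiv}, $\mathrm{P}_f(\hat\lambda\in\Lambda_n)\to1$ if $\varepsilon_n\to0$ slowly
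enough. The claim about $\hat\sigma^2$ follows from \eqref{rss}, because $R_n^o=o(n^{-1/2})$. The
claim about the loss follows from Lemma \ref{lem_noise} and the identity
\[
\|\hat f_\lambda-f\|_n^2=B_n(\lambda)-2\sigma\langle A_\lambda d_\lambda,\xi\rangle_n
+\sigma^2\langle A_\lambda^2\xi,\xi\rangle_n .
\]

\subsection{Proof of Theorem \ref{th_cov}}

\paragraph{Step 1: concentration}
For $\lambda\in\Lambda_n$ put $s_i^2=\sigma^2\kappa a_{ii}(\lambda)$ and
\[
Z_i(\lambda)=\frac{\hat f_\lambda(x_i)-f(x_i)}{s_i}=\frac{\sigma(A_\lambda\xi)_i-d_{\lambda,i}}{s_i}.
\]
The $i$th interval covers if and only if $|Z_i(\hat\lambda)|\le z\hat\sigma/(\sigma\sqrt\kappa)$. Let
$\psi:\mathbb{R}\to[0,1]$ be Lipschitz, and put $\Psi_\lambda=n^{-1}\sum_i\psi(Z_i(\lambda))$. Since
$s_i^2\ge cN/n$, the variable $\Psi_\lambda$ is a $CN^{-1/2}$-Lipschitz function of $\xi$ in the
Euclidean norm. By Gaussian concentration,
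\[
\mathrm{P}\big(|\Psi_\lambda-\mathrm{E}\Psi_\lambda|>\delta\big)\le2\exp(-c\delta^2N).
\]
By \eqref{N_range}, $N\ge n^{1/(4m+2)}$. Also, $\max_i|Z_i(\lambda)-Z_i(\mu)|$ is at most
$Cn(1+\|\xi\|_n)|\log(\lambda/\mu)|$. A union bound over an $n^{-2}$-net of $\Lambda_n$ in $\log\lambda$
gives $\sup_{\Lambda_n}|\Psi_\lambda-\mathrm{E}\Psi_\lambda|\to0$ in probability.

\paragraph{Step 2: passing to indicators}
The variable $Z_i(\lambda)$ is normal with mean $-d_{\lambda,i}/s_i$. By Lemma \ref{lem_var}, its
variance tends to one, uniformly for $x_i\in[\delta,1-\delta]$. The remaining points form a
fraction $O(\delta)$. Bound the indicator of $[-z/\sqrt\kappa,z/\sqrt\kappa]$ from above and below by
Lipschitz functions that differ from it only within distance $2\delta$ of the endpoints, and
that remain bounds when the endpoints move by $\delta$. Since $\hat\sigma\to\sigma$ in probability and
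$\delta$ is arbitrary, Step 1 gives
\[
\mathcal{C}_n=\frac1n\sum_{i=1}^n\Pi\big(d_{\lambda,i}^2/s_i^2\big)\Big|_{\lambda=\hat\lambda}+o_P(1).
\]

\paragraph{Step 3: passing to the integral}
The following estimates are uniform in $\lambda\in\Lambda_n$. By Lemma \ref{lem_var},
$s_i^2\sim t_nN/w(x_i)$ for $x_i\in[\delta,1-\delta]$. Since $u\Pi'(u)$ is bounded, this substitution
changes the average by $o(1)$. The function $y\mapsto\Pi(y^2)$ is Lipschitz. By Lemma
\ref{lem_bias}, replacing $d_{\lambda,i}$ by $e_\lambda(x_i)$ therefore costs at most
$Cn^{-1}(t_nN)^{-1/2}\le Cn^{-1/2}$. Finally, by \eqref{quad}, replacing $F_n$ by $F$ costs at most
\[
Cn^{-1}(t_nN)^{-1/2}\int_0^1\big|(\sqrt w\,e_\lambda)'\big|\le Cn^{-1/2}.
\]
This proves the theorem.

\subsection{Proof of Theorem \ref{th_main}(iv)}

\paragraph{Step 1: the smoother removes fast oscillations}
Fix $\chi\in C^\infty[0,1]$ that is positive on $(0,1)$ and vanishes with all its derivatives at $0$
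and $1$. For $M\ge1$ put $\chi_M(x)=\chi(x)\sin(2\pi Mx)$. Let $\lambda\le1$ and
$h=\chi_M-e_\lambda[\chi_M]$. Integration by parts and \eqref{interp} give
\[
Q(h)=\langle\chi_M,h\rangle\le CM^{-1}(\|h\|+\|h'\|)\le C\frac NM\,Q(h)^{1/2}.
\]
Therefore
\begin{equation}
\label{kill}
\|e_\lambda[\chi_M]-\chi_M\|\le CN(\lambda)/M .
\end{equation}

\paragraph{Step 2: a lacunary perturbation}
Let $\epsilon>0$. We treat two cases together: either $s=m$ and $f_0\in W^m$ is arbitrary, or
$s\in[m,2m)$ and $f_0=0$. For integers $M_0=1$ and $M_k\ge k^2M_{k-1}$, put
\[
a_k=\epsilon2^{-k}M_k^{-s},\quad f_k=f_0+\sum_{l\le k}a_l\chi_{M_l},\quad
\mu_k=\Big(\frac k{M_k}\Big)^{2m},\quad\mu_k'=\Big(\frac{k^2}{M_k}\Big)^{2m}.
\]
In both cases $\|e_\lambda[f_{k-1}]\|=o(\lambda^{s/(2m)})$ as $\lambda\to0$. In the first case this is
because $f_{k-1}\in W^m$, and in the second because $f_{k-1}$ is zero or very smooth. We can thus
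choose the $M_k$ inductively so that $\|e_{\mu_k'}[f_{k-1}]\|\le a_k/k$.

The norms of $a_k\chi_{M_k}$ in $W^m$ and in $C^s$ are at most $C\epsilon2^{-k}$. Hence $f=\lim_kf_k$
exists and lies within $C\epsilon$ of $f_0$ in $W^m$. In the second case, $f$ has the smoothness and
boundary behaviour stated in the theorem.

\paragraph{Step 3: the coverage vanishes}
The operator $e_\lambda[\cdot]$ is a contraction of $L_2(F)$, and $\sum_{l>k}a_l=o(a_k)$. With
\eqref{kill}, this gives
\[
\|e_\lambda[f]-a_k\chi_{M_k}\|=o(a_k)\qquad\text{for }\lambda\in\{\mu_k,\mu_k'\}.
\]
Since $\|\chi_{M_k}\|\asymp1$, the intervals $[\mu_k,\mu_k']$ are plateaus of $b$, with
$b(\mu_k)\asymp a_k^2$. In particular, $f\notin\mathcal{P}$. Take $n_k$ from Proposition \ref{prop3}.
For $\lambda>\mu_k$, comparing coefficients shows that
$\|e_\lambda-e_{\mu_k}\|^2\le b(\lambda)-b(\mu_k)$. By \eqref{plateau}, uniformly in
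$\lambda\in\Lambda_{n_k}$,
\[
\|e_\lambda-a_k\chi_{M_k}\|=o(a_k),\qquad t_{n_k}N(\lambda)=o(a_k^2).
\]
The $F$-measure of $\{|\chi_M|\le\delta\}$ tends to zero with $\delta$, uniformly in integers $M\ge1$.
Thus $e_\lambda^2/(t_{n_k}N(\lambda))\to\infty$ in $F$-measure, uniformly in $\lambda\in\Lambda_{n_k}$. By
Theorem \ref{th_cov}, $\mathcal{C}_{n_k}\to0$ in probability, and hence in mean.

\paragraph{Step 4: finalizing the proof}
For fixed $n$, the law of $Y$ is continuous in $f\in W^m$ in total variation. For fixed $Y$, the
quantity \eqref{acp} is upper semicontinuous in $f$. Hence $f\mapsto\mathrm{E}_f\,\mathcal{C}_n$ is
upper semicontinuous, and the sets
\[
O_k=\bigcup_{n\ge k}\big\{f\in W^m\setminus\mathcal{P}:\ \mathrm{E}_f\,\mathcal{C}_n<1/k\big\}
\]
are open. They are dense by the first case of Steps 2 and 3. Their intersection consists of the
$f\notin\mathcal{P}$ with $\liminf_n\mathrm{E}_f\,\mathcal{C}_n=0$.

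Such an $f$ cannot satisfy (B2), since Proposition \ref{prop3} and \eqref{cov_bound} would then
bound $\mathcal{C}_n$ away from zero in probability. By part (iii), $\alpha_n$ is unbounded, and
\eqref{failure} holds.

\subsection{Proof of Theorem \ref{th_risk}}

\paragraph{Step 1: decomposition of $\hat R_K$}
We work on the event $\hat\lambda\in\Lambda_n$ and write $d=d_{\hat\lambda}$. By \eqref{N_range},
$K\hat\lambda^2\ge\lambda_*:=K\bar N_n^{-4m}$, where
\[
N(\lambda_*)=K^{-1/(2m)}\bar N_n^2\to\infty,\qquad N(\lambda_*)=o(n^{2/3}).
\]
In particular, $K\hat\lambda^2\in\mathcal{L}_n$ for large $n$. Note also that $\bar N_n/n\asymp R_n^o$.

By Lemma \ref{lem_var}, both traces in $\hat R_K$ are $O(\bar N_n^2)$. Replacing $\hat\sigma^2$ by
$\sigma^2$ therefore changes $\hat R_K$ by $O_P(n^{-3/2}\bar N_n^2)=o_P(R_n^o)$. Next,
\[
\|A_*(I-A)Y\|_n^2=\|A_*d\|_n^2+2\sigma\langle A_*^2(I-A)d,\xi\rangle_n
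+\sigma^2\big\langle\big(A_*^2-A_*^2(2I-A)A\big)\xi,\xi\big\rangle_n .
\]
Apply Lemma \ref{lem_noise} with $H_\lambda=A_{K\lambda^2}^2(I-A_\lambda)$ and with
$H_\lambda=A_{K\lambda^2}^2(2I-A_\lambda)$. This gives
\[
\hat R_K=\|A_*d\|_n^2+V_n(\hat\lambda)+\Delta+o_P(R_n^o),\qquad
\Delta=\sigma^2\big(\langle A_*^2\xi,\xi\rangle_n-n^{-1}\tr A_*^2\big).
\]
By Lemma \ref{lem_bias} and the relations $c\lambda^2\le b(\lambda)=o(\lambda)$,
\[
\|d-A_*d\|_n\le B_n^{1/2}(K\hat\lambda^2)\le o(\hat\lambda)+C/n=o\big((R_n^o)^{1/2}\big).
\]
Hence $\hat R_K=R_n(\hat\lambda)+\Delta+o_P(R_n^o)=R_n^o+\Delta+o_P(R_n^o)$.

\paragraph{Step 2: a bound for $\Delta$}
The variables $\zeta_j=\sqrt n\langle\xi,u_{nj}\rangle_n$ are independent and standard normal. Put
$W_j=(1+\lambda_*\gamma_{nj})^{-2}(\zeta_j^2-1)$. Then
\[
\Delta=\frac{\sigma^2}n\sum_{j=1}^n
\Big(\frac{1+\lambda_*\gamma_{nj}}{1+K\hat\lambda^2\gamma_{nj}}\Big)^2W_j .
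\]
The random weights lie in $[0,1]$ and are nonincreasing in $j$. Summation by parts gives
$|\Delta|\le\sigma^2n^{-1}\max_k|\sum_{j\le k}W_j|$. By Kolmogorov's inequality and Lemma
\ref{lem_var}, for $0<\delta'<\delta$,
\[
\mathrm{P}_f\big(|\Delta|>\delta'R_n^o,\ \hat\lambda\in\Lambda_n\big)
\le\frac{2\sigma^4\tr A_{\lambda_*}^2}{(\delta'nR_n^o)^2}
\to\frac2{\kappa k_1\delta'^2K^{1/(2m)}},
\]
where we used $\bar N_n\sim nR_n^o/(\kappa k_1\sigma^2)$. Letting $\delta'\uparrow\delta$ proves (i).

\paragraph{Step 3: a category argument}
Suppose that $\tilde R_n$ is as in (ii). The function $(R_n^o)^{1/2}$ is $1$-Lipschitz in $f$ for
$\|\cdot\|_n$. By upper semicontinuity, as in Step 4 of the previous proof, the sets
\[
\mathcal{F}_k=\big\{f\in W^m:\ \mathrm{P}_f\big(\tilde R_n\ge\tfrac34R_n^o(f)\big)\ge\tfrac12
\ \text{ for all }n\ge k\big\}
\]
are closed. Together with the nowhere dense set $\mathcal{P}$, they cover $W^m$. By Baire's theorem,
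some $\mathcal{F}_k$ contains a ball. We may take its center $f_0\notin\mathcal{P}$ to be a finite
combination of the $u_j$. Then $f_0$ is very smooth, and
\[
a^2:=R_n^o(f_0)\asymp n^{-4m/(4m+1)}.
\]

\paragraph{Step 4: small perturbations that double the risk}
For a fixed $\eta>0$, put $L=\eta n^{2/(4m+1)}$ and
\[
J=\big\{j:\ (L/\log n)^{2m}<\gamma_{nj}\le3L^{2m}\big\}.
\]
At $\lambda=L^{-2m}$, the eigenvalues of $A_\lambda$ with $\gamma_{nj}>3L^{2m}$ are below $1/4$. The number
of the other eigenvalues is thus at least $\tr A_\lambda^2-\frac14\tr A_\lambda\ge cL$, because
$\kappa\ge1/2$. With $\mu=(L/\log n)^{-2m}$, the number of $j$ with $\gamma_{nj}\le1/\mu$ is at most
$2\tr A_\mu=o(L)$. Hence $|J|\ge cL$.

For $\omega\in\{-1,1\}^J$, let $g_\omega=a|J|^{-1/2}\sum_{j\in J}\omega_ju_{nj}$. Then $\|g_\omega\|_n=a$ and
$\int(g_\omega^{(m)})^2\le3L^{2m}a^2\le C\eta^{2m}$, with $C$ independent of $\eta$. By \eqref{forms} at
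$\lambda=1$, we can fix $\eta$ so small that $f_0+g_\omega\in\mathcal{F}_k$ for all $\omega$ and all large $n$.

We claim that $R_n^o(f_0+g_\omega)\ge(2-o(1))a^2$, uniformly in $\omega$. If
$N(\lambda)\ge L/\log^2n$, then $V_n(\lambda)\ge cL/(n\log^2n)$, which is of larger order than $a^2$. For
the other $\lambda$ we have $\min_{j\in J}\lambda\gamma_{nj}\ge(\log n)^{2m}$, so that
$\|(I-A_\lambda)g_\omega\|_n\sim a$. Let $P_J$ be the projection onto the span of the $u_{nj}$,
$j\in J$. By Lemma \ref{lem_bias},
\[
\|P_Jf_0\|_n\le2\|(I-A_\mu)f_0\|_n\le C(\mu+1/n)=o(a).
\]
Showing the regression function in the notation, we conclude that, for these $\lambda$,
\[
R_n(\lambda;f_0+g_\omega)\ge R_n(\lambda;f_0)+(1-o(1))a^2-2a\|P_Jf_0\|_n\ge(2-o(1))a^2 .
\]
This proves the claim.

\paragraph{Step 5: finalizing the proof}
By Step 4 and the definition of $\mathcal{F}_k$, for large $n$ the event
$\Omega_n=\{\tilde R_n\ge\frac54a^2\}$ has probability at least $1/2$ under every
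$\mathrm{P}_{f_0+g_\omega}$. The same is true under their uniform mixture $\bar{\mathrm{P}}$. On the
other hand, $\mathrm{P}_{f_0}(\Omega_n)\to0$ by the assumed consistency at $f_0$. The standard second
moment calculation for random signs \cite{IS03} gives
\[
\mathrm{E}_{f_0}\Big(\frac{d\bar{\mathrm{P}}}{d\mathrm{P}_{f_0}}\Big)^2
=\Big(\cosh\frac{na^2}{\sigma^2|J|}\Big)^{|J|}
\le\exp\Big(\frac{n^2a^4}{2\sigma^4|J|}\Big)\le C,
\]
since $n^2a^4\asymp n^{2/(4m+1)}\asymp L$. By the Cauchy--Schwarz inequality,
$\bar{\mathrm{P}}(\Omega_n)\to0$. This contradiction proves (ii).

\end{document}
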